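\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\lcr}{\operatorname{lcr}}

\title{Simple Topological Drawings of $k$-Planar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{simple} if no two edges have more than one point in common, and it is \emph{$k$-plane} if no edge has more than $k$ crossings. Hoffmann, Liu, Reddy, and T\'oth showed that every $k$-plane drawing can be turned into an $f(k)$-plane simple drawing, with $f(k)\in O(k^{3/2}3^k)$. We give a short proof that relies on no outside result and yields $f(k)=2k\cdot 3^k$. It consists of one inequality, which shows that the textbook uncrossing procedure keeps shortest edges shortest, and one count of words over three letters. As a separate application, we combine the argument with a recent clustering result for string graphs and obtain a bound that is polynomial in $k$.
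\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph without loops or parallel edges. In a \emph{topological drawing} of $G$, the vertices are distinct points of the plane, and each edge is a Jordan arc that joins its endpoints and contains no other vertex. Two edges share only finitely many points, each a common endpoint or a proper \emph{crossing}, and no three edges cross at one point. The drawing is \emph{$k$-plane} if each edge carries at most $k$ crossings, and $G$ is \emph{$k$-planar} if it has such a drawing. The drawing is \emph{simple} if any two edges share at most one point.

The textbook way to make a drawing simple is to take two edges that meet twice, swap their arcs between the two points, and repeat. The total number of crossings drops, but the remaining crossings may pile up on a single edge. We show that this cannot happen if the edges are first redrawn along shortest paths of the planarization. Indeed, a swap does not increase the \emph{sum} of the lengths of the edges. No edge can get shorter, so no edge can get longer. A direct count shows that few short paths pass through any one crossing of the original drawing, and so every $k$-planar graph has a $(2k\cdot 3^k)$-plane simple drawing (Theorem~\ref{thm:main}). Sections~\ref{sec:prelim} and~\ref{sec:general} contain the whole proof. Section~\ref{sec:poly}, which that proof does not need, derives a polynomial bound with the help of a result of Chang et al.~\cite{CCTZ}.

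\paragraph{Related Work.}
Write $\lcr(G)$ for the least $k$ such that $G$ has a $k$-plane drawing, and $\lcr^*(G)$ for the least $k$ such that it has a simple one. The two numbers agree when $\lcr(G)\le 3$~\cite[Lemma~1.1]{PRTT}. Schaefer~\cite{Schaefer} showed that they can differ when $\lcr(G)=4$ and asked if $\lcr^*$ is bounded in terms of $\lcr$. Hoffmann, Liu, Reddy, and T\'oth~\cite[Theorem~1]{HLRT} proved that it is. Their algorithm achieves $\frac23\sqrt{58}\,k^{3/2}3^k$ crossings per edge for $k\ge4$, and they left open whether a polynomial bound holds. They also obtained the bound $8$ for $k=4$ by a separate argument, which we do not revisit. For a related problem, Fox, Pach, and Suk~\cite{FPS} proved that $\lcr(G)\le k^3+O(k^2)$ if $G$ can be drawn so that each edge crosses at most $k$ other edges.

The proof in~\cite{HLRT} is the closest to ours. We take from it the plan of measuring lengths in a fixed planarization and bounding the number of edges through each node. That proof repeatedly finds a lens and reroutes one side along the other, choosing the side by length and then by number of crossings. It tracks four invariants and a two-level potential, and it finishes with the Crossing Lemma. Remark~(2) in the appendix of its arXiv version already suggests starting from shortest paths. The sketch given there breaks ties by exponential weights, asserts that the two sides of every lens then follow the same path and can be exchanged, and claims essentially the same bound.

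Our proof shortens both halves of this plan. Summing the lengths makes rerouting, tie-breaking, and all analysis of lenses unnecessary: any shortest paths and any sequence of swaps will do. Counting paths instead of their endpoints makes the Crossing Lemma unnecessary and saves a factor of order $\sqrt k$. The tools themselves are old. The swap is standard (see, e.g.,~\cite{PRTT}), exchanging arcs of shortest curves is folklore, and the count uses self-delimiting codes as in Kraft's inequality. Shortest paths have also been drawn inside a thickened graph by Aronov et al.~\cite{ABT}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Swap operation.}
Let $\alpha$ and $\beta$ be any two common points of two edges $e$ and $g$, and orient both edges so that $\alpha$ comes before $\beta$. A \emph{swap} has three steps.
(1)~Exchange the subarcs of $e$ and $g$ from $\alpha$ to $\beta$.
(2)~At each of $\alpha,\beta$ that was a crossing, the new curves only touch; pull them apart inside a small disk.
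(3)~While one of the new curves crosses itself, delete the loop between its two passes through that crossing.

\begin{observation}\label{obs:swap}
A swap yields a topological drawing of $G$ whose crossings form a proper subset of the previous crossings. Outside the small disks, the new drawing is contained in the old one.
\end{observation}
\begin{proof}
The new curves have the correct endpoints, and Step~(3) makes them Jordan arcs. Outside the disks, arcs are only reassigned or deleted. Inside the disks no crossing remains. There is at least one disk, because $e$ and $g$ have at most one common endpoint.\qed
\end{proof}

\paragraph{Networks.}
A \emph{network} for $G$ is a plane graph $N$, without loops or parallel edges, in which $V$ is an independent set of nodes. We call the other nodes of $N$ \emph{junctions} and the edges of $N$ \emph{segments}; the words vertex and edge always refer to $G$. A \emph{route} is a path in $N$ between two vertices whose internal nodes are all junctions. Its \emph{length} is its number of junctions. For $k\ge1$ and $d\ge2$, we call $N$ a \emph{$(k,d)$-network} if the endpoints of every edge are joined by a route of length at most $k$, and every junction has degree at most $d$.

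\begin{observation}\label{obs:planarization}
For $k\ge1$, a $k$-plane drawing of $G$ yields a $(k,4)$-network.
\end{observation}
\begin{proof}
Place a junction at every crossing and one on every uncrossed edge. From each set of parallel segments keep only one.\qed
\end{proof}

\paragraph{Cells and the length of an edge.}
Cut every segment between two junctions at its midpoint. Each junction is then the center of a star whose arms end at midpoints or at vertices. Thicken this star slightly to a closed topological disk, the \emph{cell} of the junction. An arm that ends at a vertex tapers to that vertex. Two arms that end at the same midpoint meet along a short arc across the segment, called a \emph{door}. Apart from doors and vertices, the cells are disjoint.

A drawing of $G$, with the vertices placed as in $N$, is \emph{confined} if no crossing lies on a door and every edge runs in the interiors of the cells, except at its endpoints and at finitely many points where it passes through a door. These points cut an edge $e=uv$ into pieces, and the \emph{length} $\ell(e)$ is the number of pieces. Listing the cells of the pieces in order gives a walk $W(e)$ from $u$ to $v$ in $N$. Its internal nodes are $\ell(e)$ junctions, possibly with repetitions.

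Let $\lambda(e)$ be the minimum length of a route from $u$ to $v$. Deleting closed subwalks turns $W(e)$ into a route. Hence, in every confined drawing,
\begin{equation}\label{eq:length}
\ell(e)\ge\lambda(e),\quad\text{and if equality holds, then $W(e)$ is a route.}
\end{equation}

\section{General Bound for $k$-Planar Graphs}\label{sec:general}

The following algorithm takes a $(k,d)$-network for $G$ as its input. Only the case $d=4$ is needed for Theorem~\ref{thm:main}.

\begin{description}
\item[Algorithm~1.]
\item[Phase~1.] For every edge, choose any shortest route between its endpoints, and draw the edge through the cells of this route.
\item[Phase~2.] While some two edges have two common points, apply a swap to them.
\end{description}

To carry out Phase~1, give each edge its own point on every door that it uses. Then identify each cell with a round disk and draw the pieces as chords, perturbed so that no three cross at one point. The result is a confined drawing with $\ell(e)=\lambda(e)$ for all $e\in E$.

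\begin{lemma}\label{lem:short}
Algorithm~1 ends with a simple confined drawing in which $W(e)$ is a route of length at most $k$ for every edge $e$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:swap}, each swap lowers the number of crossings. So Phase~2 stops, and it stops only at a simple drawing.

Crossings lie in the interiors of cells, so the small disks of a swap can be chosen there, too. By Observation~\ref{obs:swap}, a swap then keeps the drawing confined and creates no new passage through a door. The sum $\sum_e\ell(e)$ equals $|E|$ plus the number of such passages, so it never increases. At the end we therefore have
\[
\sum_{e\in E}\ell(e)\le\sum_{e\in E}\lambda(e).
\]
By~\eqref{eq:length}, every edge $e$ satisfies $\ell(e)=\lambda(e)\le k$, and $W(e)$ is a route.\qed
\end{proof}

\begin{lemma}\label{lem:count}
In a $(k,d)$-network, each junction $\gamma$ lies on at most $\binom d2(d-1)^{k-1}$ routes of length at most $k$.
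\end{lemma}
\begin{proof}
Fix an order of the segments. A route through $\gamma$ uses one of at most $\binom d2$ pairs $s<t$ of segments at $\gamma$. Walk from $\gamma$ along $s$ to one end of the route, and then from $\gamma$ along $t$ to the other end. Whenever the walk arrives at a junction, write down which of the at most $d-1$ other segments it takes next. This gives a word of at most $k-1$ letters from $\{1,\dots,d-1\}$. Append ones until it has exactly $k-1$ letters.

The pair and the word determine the route. Start along $s$ and follow the letters until a vertex is reached. Then start along $t$ and follow the remaining letters until a vertex is reached again.\qed
\end{proof}

\begin{corollary}\label{cor:network}
Given a $(k,d)$-network for $G$, Algorithm~1 returns a simple drawing of $G$ with at most $k\binom d2(d-1)^{k-1}$ crossings per edge.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:short}, every edge follows a route of length at most $k$. Distinct edges follow distinct routes, since their pairs of endpoints differ. So by Lemma~\ref{lem:count}, each cell contains pieces of at most $\binom d2(d-1)^{k-1}$ edges. An edge that crosses $e$ does so exactly once, in the interior of one of the at most $k$ cells along $W(e)$.\qed
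\end{proof}

\begin{theorem}\label{thm:main}
Let $f(k)=2k\cdot3^k$. Every $k$-planar graph has an $f(k)$-plane simple topological drawing, and an algorithm computes such a drawing from any given $k$-plane drawing.
\end{theorem}
\begin{proof}
A $0$-plane drawing is already simple. For $k\ge1$, run Algorithm~1 on the network of Observation~\ref{obs:planarization}. Corollary~\ref{cor:network} gives at most $k\cdot6\cdot3^{k-1}=f(k)$ crossings per edge.\qed
\end{proof}

\section{A Polynomial Bound for $k$-Planar Graphs}\label{sec:poly}

The bound of Corollary~\ref{cor:network} is exponential in the length of the routes but only polynomial in the degree. It therefore pays to contract clusters of junctions. Suitable clusters are provided by a difficult result of Chang, Conroy, Tan, and Zheng, which we quote. Davies~\cite{Davies} independently proved a closely related theorem.

A \emph{region} of a graph $H$ is a set of nodes that induces a connected subgraph. In the \emph{contact graph} of a family of regions, two regions are adjacent if they share a node or contain adjacent nodes.

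\begin{lemma}[{\cite[Lemma~2.1]{CCTZ}}]\label{lem:clusters}
Let $a=126$ and $b=753$. For every planar graph $H$ and every family $\mathcal R$ of regions of $H$, the nodes of $H$ can be partitioned into connected \emph{clusters} such that
\begin{enumerate}
\item[(i)] any two regions of $\mathcal R$ that meet a common cluster have distance at most $a$ in the contact graph of $\mathcal R$, and
\item[(ii)] any two nodes of a region of $\mathcal R$ are joined by a path in $H$ that meets at most $b$ clusters.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:poly}
There is an absolute constant $c$ such that every $k$-planar graph has an $O(k^c)$-plane simple topological drawing.
\end{theorem}
\begin{proof}
Fix a $k$-plane drawing with $k\ge1$, let $N$ be the network of Observation~\ref{obs:planarization}, and let $H=N-V$. The at most $k$ junctions on an edge $e$ form a region $R_e$ of $H$, and every junction lies in one or two of these regions. Apply Lemma~\ref{lem:clusters} to $\mathcal R=\{R_e:e\in E\}$.

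At most $5k$ junctions belong to $R_e$ or are adjacent to it. Thus at most $10k$ regions, including $R_e$, are within distance one of $R_e$ in the contact graph. By~(i), a cluster meets at most $(10k)^a$ regions, so it contains at most $k(10k)^a$ junctions.

In $N$, contract every cluster to one junction, and discard loops and duplicate segments. The result is a network whose junctions have degree at most $d=4k(10k)^a$. Both endpoints of an edge $e$ have a neighbor in $R_e$, so by~(ii) they are now joined by a route of length at most $b$. We have obtained a $(b,d)$-network. Corollary~\ref{cor:network} gives a simple drawing with at most $b\,d^{b+1}\in O(k^{(a+1)(b+1)})$ crossings per edge.\qed
\end{proof}

The exponent obtained in this way is close to $10^5$, and we do not know the best possible one.

\begin{thebibliography}{9}

\bibitem{ABT}
Aronov, B., de~Berg, M., Theocharous, L.: A clique-based separator for intersection graphs of geodesic disks in $\mathbb{R}^2$. arXiv:2403.04905 (2024)

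\bibitem{CCTZ}
Chang, H.-C., Conroy, J., Tan, Z., Zheng, D.W.: Cutting planarians: Planar emulators for string graphs. arXiv:2510.21700. Conference version in Proc.\ STOC 2026

\bibitem{Davies}
Davies, J.: String graphs are quasi-isometric to planar graphs. arXiv:2510.19602 (2025)

\bibitem{FPS}
Fox, J., Pach, J., Suk, A.: From local pair-crossing number to local crossing number. In: Proc.\ GD 2025. LIPIcs, vol.~357, pp.~31:1--31:6 (2025)

\bibitem{HLRT}
Hoffmann, M., Liu, C.-H., Reddy, M.M., T\'oth, C.D.: Simple topological drawings of $k$-planar graphs. In: Proc.\ GD 2020. Full version: arXiv:2008.10794 (2020)

\bibitem{PRTT}
Pach, J., Radoi\v{c}i\'c, R., Tardos, G., T\'oth, G.: Improving the crossing lemma by finding more crossings in sparse graphs. Discrete Comput.\ Geom.\ \textbf{36}(4), 527--552 (2006)

\bibitem{Schaefer}
Schaefer, M.: The graph crossing number and its variants: A survey. Electron.\ J.\ Combin., Dynamic Survey DS21, 4th edn.\ (2020)

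\end{thebibliography}

\appendix
\section{Remarks about Algorithm~1}

\noindent\textbf{(1)}
After Phase~1, two edges cross at most once in each cell, so the count in Corollary~\ref{cor:network} applies to that drawing as well. In the setting of Theorem~\ref{thm:main}, it has at most $k3^k|E|$ crossings. The algorithm therefore needs one breadth-first search per edge and at most $k3^k|E|$ swaps.

\smallskip
\noindent\textbf{(2)}
Sections~\ref{sec:prelim} and~\ref{sec:general} use the plane only to thicken stars to disks and to separate touching curves. Both steps are local. Hence Theorem~\ref{thm:main} holds with the same function $f$ for drawings on any surface, orientable or not.

\end{document}
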